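\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Polyatomic BGK model far from Maxwellians]{Ellipsoidal BGK model for polyatomic molecules far from Maxwellians: Exponential relaxation of large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polyatomic ellipsoidal BGK model on the torus with collision frequency $\rho^\alpha T^\beta$. We prove global well-posedness and exponential convergence to equilibrium, with no smallness assumption and no a priori bound, in two situations: in three space dimensions for $1/6\le\beta\le1$, when $\rho$ and $T$ are cut off in the collision frequency at an arbitrary level; and in two space dimensions with no cutoff for $0\le\alpha=\beta<1/4$, which includes the classical BGK equation. In three dimensions with no cutoff, we obtain the same conclusion for all exponents and for data of any amplitude and entropy whose spatial oscillation is small in $H^{-1/2}$. This last result is uniform in the relaxation parameter $\theta\in[0,1]$ and gives the optimal rate as $\theta\to0$.
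\end{abstract}
\maketitle

\section{Introduction}

Models of BGK type replace the collision integral of the Boltzmann equation by relaxation towards a Gaussian built from the moments of the unknown. For polyatomic gases, a standard model of this kind is the ellipsoidal model of Andries, Le Tallec, Perlat and Perthame \cite{ALPP}:
\begin{equation}\label{eq}
\partial_tF+v\cdot\nabla_xF=A\,(\M(F)-F),\qquad F|_{t=0}=F_0.
\end{equation}
Here $x\in\T^3=\R^3/\mathbb Z^3$ and $\xi=(v,I)\in\R^3\times\R_+$. The internal energy of a molecule is $I^{2/\delta}$, with $\delta>0$. The macroscopic fields are given by
\begin{gather*}
\rho=\int F\,d\xi,\qquad \rho U=\int vF\,d\xi,\qquad \rho\Theta=\int (v-U)\otimes(v-U)F\,d\xi,\\
\frac\delta2\rho T_I=\int I^{2/\delta}F\,d\xi,\qquad T_{tr}=\frac13\operatorname{tr}\Theta,\qquad T_\delta=\frac{3T_{tr}+\delta T_I}{3+\delta}.
\end{gather*}
For $-1/2\le\nu<1$ and $0\le\theta\le1$, set
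\[
\cT=\theta T_\delta Id+(1-\theta)\{(1-\nu)T_{tr}Id+\nu\Theta\},\qquad T_\theta=\theta T_\delta+(1-\theta)T_I .
\]
With $\Lambda_\delta^{-1}=\int_0^\infty e^{-I^{2/\delta}}dI$, the ellipsoidal Maxwellian is
\begin{equation}\label{M}
\M(F)=\frac{\rho\Lambda_\delta}{\sqrt{\det(2\pi\cT)}\,T_\theta^{\delta/2}}\exp\Big(-\frac12(v-U)^\top\cT^{-1}(v-U)-\frac{I^{2/\delta}}{T_\theta}\Big).
\end{equation}
It has the same $\rho,U,T_\delta$ as $F$, so mass, momentum and energy are conserved. The collision frequency is
\begin{equation}\label{A}
A=\frac{\min(\rho,R)^\alpha\min(T_\delta,R)^\beta}{1-\nu+\theta\nu},\qquad 0\le\alpha,\beta\le1,\quad 1\le R\le\infty .
\end{equation}
The usual model is $R=\infty$. A finite $R$ changes the equation only where $\rho$ or $T_\delta$ exceeds $R$.

Yun \cite{Yun} considered $R=\infty$, $\alpha=\beta=1$, $\nu>-1/2$. His main theorem gives global existence and exponential decay for perturbations of a Maxwellian that are small in a Sobolev norm of order at least four with Gaussian weight. He found that the coercivity of the linearized operator is discontinuous at $\theta=0$, and his constants depend on $\theta$. In this paper we ask how much of the smallness can be removed, and what happens to the solutions as $\theta\to0$.

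\subsection{Main results}
Fix $q>(5+\delta)/2$ and set
\[
w(\xi)=1+|v|^2+2I^{2/\delta},\qquad \|F\|=\sup_{x,\xi}w^q|F|,\qquad \bar F=\int_{\T^3}F\,dx .
\]
The condition on $q$ says exactly that $w^{-q}$ has finite energy. For $B\ge1$, let $\D(B)$ be the set of $F_0\ge0$ such that
\[
\|F_0\|\le B,\qquad \int F_0(x-tv,\xi)\,d\xi\ge \frac1B\quad(x\in\T^3,\ 0\le t\le 1/B).
\]
Lower bounds of this type are customary in the uniqueness theory \cite{PP,DWY,BKLY}. A \emph{solution} on $[0,t_*)$ is a function $F\ge0$ that satisfies \eqref{eq} along every characteristic, with $\|F(t)\|$ and $1/\rho$ bounded on each $[0,t_1]$, $t_1<t_*$.

For $f=f(\xi)$, let $\mu[f]$ be the two-temperature Maxwellian obtained from \eqref{M} on replacing $(\cT,T_\theta)$ by $(T_{tr}Id,T_I)$. Let $m[f]$ be the Maxwellian obtained on replacing them by $(T_\delta Id,T_\delta)$. With $a=A(\bar F_0)$, the estimates that we prove are
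\begin{equation}\label{decay}
\begin{split}
\|F(t)-\bar F(t)\|&\le Ce^{-\lambda t},\\
\|F(t)-\mu[\bar F(t)]\|&\le C\big(e^{-\lambda t}+\theta e^{-\theta at}\big),\\
\|F(t)-m[\bar F_0]\|&\le C\big(e^{-\lambda t}+e^{-\theta at}\big).
\end{split}
\end{equation}
For $\theta>0$ the last line is exponential convergence to equilibrium. For $\theta=0$ the total internal energy is also conserved, so the second line is exponential convergence to $\mu[\bar F_0]$.

Our first theorem requires no smallness. In it we assume that
\begin{equation}\label{P}
\theta>0,\qquad\text{or}\qquad \theta=\alpha=\beta=0\ \text{ and }\ \nu>-1/2 .
\end{equation}

\begin{theorem}\label{large}
Assume \eqref{P}, let $B\ge1$ be arbitrary and let $F_0\in\D(B)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $R<\infty$ and $1/6\le\beta\le1$;
\item[(ii)] $R=\infty$, $0\le\alpha=\beta<1/4$, and $F_0$ does not depend on $x_3$.
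\end{enumerate}
Then \eqref{eq} has a unique global solution, and it satisfies \eqref{decay}. The constants $C,\lambda>0$ depend only on $B$, $q$ and the parameters of the equation.
\end{theorem}

The second theorem covers all parameters, in particular the equation of \cite{Yun}. We measure the spatial oscillation of $F_0$ by the $H^{-1/2}$ seminorm
\[
[F_0]^2=\sum_{k\in\mathbb Z^3\setminus\{0\}}\frac1{|k|}\int|\widehat{F_0}(k,\xi)|^2d\xi ,
\]
where the hat denotes Fourier coefficients in $x$.

\begin{theorem}\label{weak}
Let $-1/2\le\nu<1$, $0\le\alpha,\beta\le1$ and $1\le R\le\infty$. For every $B\ge1$ there are $\varepsilon,C,\lambda>0$, independent of $\theta\in[0,1]$, with the following property. If $F_0\in\D(B)$ and $[F_0]\le\varepsilon$, then \eqref{eq} has a unique global solution, and it satisfies \eqref{decay}.
\end{theorem}

For arbitrary three-dimensional data with no cutoff, we obtain two criteria.

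\begin{theorem}\label{crit}
Assume \eqref{P} and $R=\infty$. Let $F$ be the maximal solution, defined on $[0,t_*)$, with $F_0\in\D(B)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(iii)] $\alpha=\beta=0$ and $\sup_{t<t_*}\|\rho(t)\|_{L^p(\T^3)}<\infty$ for some $p>3/2$;
\item[(iv)] $1/6\le\beta\le1$ and $\rho+T_\delta$ is bounded on $[0,t_*)\times\T^3$.
\end{enumerate}
Then $t_*=\infty$ and \eqref{decay} holds, with constants that also depend on the assumed bound.
\end{theorem}

\begin{remark}
(1) By Sobolev embedding, the data of \cite{Yun} satisfy the hypotheses of Theorem \ref{weak}. So do all data in $\D(B)$ with sufficiently small entropy relative to a Maxwellian $m$, since $[F_0]^2\le C\|F_0-m\|_{L^1}$. So does $F_0=g(nx,\xi)$ for large $n$, for any $g\ge0$ with $\|g\|<\infty$ and $\int\inf_xg\,d\xi>0$. Here the relative entropy is arbitrary and does not depend on $n$. Unlike \cite{Yun}, we neither assume nor estimate derivatives.

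(2) For homogeneous solutions, $T_{tr}-T_I$ is exactly proportional to $e^{-\theta at}$. Hence the last line of \eqref{decay} is optimal when $\theta a\le\lambda$. The jump in coercivity found in \cite{Yun} thus affects only the spatial mean of $T_{tr}-T_I$.

(3) For $\theta=0$, the decay statement in \cite[Theorem 1.1]{Yun} needs the further hypothesis that $F_0$ and the Maxwellian have the same total internal energy. Indeed, take $\delta=2$. The two-temperature Maxwellians with $(\rho,U,T_\delta)=(1,0,1)$ and $T_{tr}\neq T_I$ are stationary, and they can be arbitrarily close to equilibrium in the norm used there.

(4) If $\theta=\alpha=\beta=\nu=0$, then $\int F\,dI$ solves the classical monatomic BGK equation. Let $f_0(x,v)$ be a monatomic datum with $\langle v\rangle^{n}f_0$ bounded, $n>5$, and with the lower bound in the definition of $\D(B)$. It is the marginal of $F_0=f_0\langle v\rangle^{-\delta}\mathbf 1_{I\le\langle v\rangle^\delta}$, which is admissible with $q=(n+\delta)/2$. So (ii) and (iii) apply to the classical equation.
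\end{remark}

The statement one would most like to have is Theorem \ref{large} in three dimensions with $R=\infty$. We have neither proved nor disproved it, for $\alpha=\beta=1$ or for $\alpha=\beta=0$.

We now place these results in the literature. For constant collision frequency, Perthame \cite{Per} constructed weak solutions, and Perthame and Pulvirenti \cite{PP} constructed unique solutions with weighted $L^\infty$ bounds that grow in time. See \cite{PY} for the polyatomic model and \cite{Des} for qualitative results on large times. For nonconstant frequency in the monatomic case, Duan, Wang and Yang \cite{DWY} obtained global solutions of large amplitude and small relative entropy. Bae, Ko, Lee and Yun \cite{BKLY} proved exponential decay in that regime, for velocity weights of order greater than $10$ and $\alpha\ge\beta$. Solutions near vacuum in the whole space are constructed in \cite{PY26}, and renormalized solutions for large data in a slab in \cite{CS}.

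Known rates of convergence for general large data are conditional, as in the theorem of Desvillettes and Villani \cite{DV} for the Boltzmann equation. The closest result to ours is due to Lee \cite{Lee}. He proves exponential convergence for the classical BGK equation on $\T^3$, with weight of order greater than $10$, provided that $\rho$ is bounded uniformly in $(t,x)$. Case (ii) removes this proviso for two-dimensional data, and (iii) weakens it from $L^\infty_x$ to $L^p_x$, $p>3/2$. We know of no earlier unconditional rate for general large data for these models.

The main new step is the uniform bound of Section \ref{sec:macro}. The entropy forces a fixed amount of gas to remain in a moderate state. Particles emitted from this gas reach every point, so the pressure $\rho T$ is bounded below. (A lower bound on $F$ is used in the same way in \cite{Lee}.) Consequently, in $d$ space dimensions, the height $\rho T^{-d/2}$ of a local Maxwellian is at most $C\rho^{1+d/2}$. We split Duhamel's formula into a part of small optical depth, which is small in $L^\infty$, and a dispersed part, whose density is controlled by the mass in the set where the height is large. The entropy makes that mass small.

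The exponents have a heuristic explanation. A cloud with temperature $T\ll1$, density $1/T$ and the size of its mean free path has mass $T^{d/2-1-d\beta}$. This stays bounded below exactly when $\beta\ge\frac12-\frac1d$.

Several other ideas are borrowed. Lemma \ref{PPlem} is a variant of the inequalities of \cite{PP}. The passage from integral to pointwise bounds by the change of variables $v\mapsto x-sv$ follows \cite{Guo,DWY,BKLY}. Lemma \ref{transport}(2) is a form of the averaging lemma \cite{GLPS}. Section \ref{sec:lin} uses an observability argument; see \cite{Lee} and the references there. Perturbations of homogeneous solutions were studied for the Boltzmann equation, in strong norms, in \cite{AEP,GMM}.

We use the following conventions.
\begin{itemize}
\item Functions are Borel and defined everywhere, and suprema are true suprema.
\item $c$ and $C$ are positive constants that may change from line to line. They are independent of $\theta$ in Sections \ref{sec:pre}--\ref{sec:stab}.
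\item $\|\cdot\|_p$ is the $L^p$ norm in $x$, and $S_th(x,\xi)=h(x-tv,\xi)$.
\item $\Delta=T_{tr}-T_I$, $\Pi=\Theta-T_{tr}Id$, and $W=\rho^{-1}\int wF\,d\xi=1+|U|^2+(3+\delta)T_\delta$.
\item For $d\in\{2,3\}$ we write $v=(v',v'')$ with $v'\in\R^d$, and $d\xi''=dv''dI$. If $d=3$, then $v''$ is absent.
\end{itemize}

Section \ref{sec:pre} contains the local theory and the basic estimates. Section \ref{sec:lin} treats the linearized equation, and Section \ref{sec:stab} proves Theorem \ref{weak}. Section \ref{sec:macro} bounds the macroscopic fields of large solutions. Theorems \ref{large} and \ref{crit} are proved in Section \ref{sec:proof}.

\section{Local existence and basic estimates}\label{sec:pre}

\subsection{Local existence}
Let $J(f)=\int(1,v,v\otimes v,I^{2/\delta})f\,d\xi\in\R^{11}$, so that $|J(f)|\le C\|f\|$. Let $\cO$ be the set of moment vectors with $\rho>0$, $\Theta>0$ and $T_I>0$. It is open and convex, because the first two conditions say that $\int(1,v)\otimes(1,v)f\,d\xi$ is positive definite.

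If $\lambda_1,\lambda_2,\lambda_3$ are the eigenvalues of $\Theta$, those of $(1-\nu)T_{tr}Id+\nu\Theta$ are the convex combinations
\begin{equation}\label{eig}
\tfrac{1+2\nu}3\lambda_i+\tfrac{1-\nu}3(\lambda_j+\lambda_k),\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
Hence $\M$ is a smooth function of $(\theta,J)\in[0,1]\times\cO$ for the norm $\|\cdot\|$. Also, $A$ is positive and locally Lipschitz there.

\begin{lemma}\label{compact}
If $f(\xi)\ge0$, $\|f\|\le B$ and $\int f\,d\xi\ge1/B$, then $J(f)$ lies in a compact convex set $K_B\subset\cO$. Moreover, the fields of any $F\ge f$ satisfy $\rho\ge c$, $\rho\Theta\ge c\,Id$ and $\rho T_I\ge c$, with $c=c(B)$.
\end{lemma}
\begin{proof}
The $f$-mass of a slab $\{|v\cdot n-z|\le r\}$ with $|n|=1$, or of $\{I\le r\}$, is at most $CBr$. For $r=c/B^2$, half of the mass therefore lies outside any one such set. This gives the lower bounds for $F$, and in particular for $f$. Since $|J(f)|\le CB$, the vector $J(f)$ lies in a compact subset of $\cO$, and we take its convex hull.
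\end{proof}

Solutions satisfy Duhamel's formula
\begin{equation}\label{duh}
F(t,x,\xi)=E(t)F_0(x-tv,\xi)+\int_0^tE(s)\,(A\M)(t-s,x-sv,\xi)\,ds,
\end{equation}
where $E(s)=\exp(-\int_0^sA(t-r,x-rv)\,dr)$. Note that
\begin{equation}\label{one}
\int_0^tE(s)A(t-s,x-sv)\,ds=1-E(t).
\end{equation}
For a compact convex $K\subset\cO$, the \emph{$K$-modified equation} is obtained by evaluating $A$ and $\M$ at the point of $K$ nearest to $J(F)$. Its coefficients are bounded and globally Lipschitz. Iteration of \eqref{duh} gives a unique global solution $F\ge0$, with $\|F(t)\|\le\max(\|F_0\|,C_K)$ by \eqref{one}. This function solves \eqref{eq} as long as $J(F)\in K$.

\begin{lemma}\label{local}
Each $F_0\in\D(B)$ has a unique maximal solution, and its lifespan $t_*$ exceeds some $t_B\in(0,1]$. If $J(F)$ stays in a compact set $K\subset\cO$ on $[0,t_*)$, then $t_*=\infty$ and
\begin{equation}\label{lower}
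\|F(t)\|\le C,\qquad F(t,x,\xi)\ge c\min(t,1)e^{-Cw}.
\end{equation}
In that case $F(t)\in\D(B')$ for $t\ge t_B$, where $B'$ depends only on $B$ and $K$.
\end{lemma}
\begin{proof}
The solution of the $K_{2B}$-modified equation satisfies $\|F(t)-S_tF_0\|\le Ct$. For small $t$ we thus have $\|F\|\le2B$ and $\rho\ge1/(2B)$, so it solves \eqref{eq}. By Lemma \ref{compact}, any two solutions on $[0,t_1]$ solve a common modified equation, and so they coincide.

If $J(F)\in K$, then $A\le C$, $\|\M\|\le C$ and $A\M\ge ce^{-Cw}$. Now \eqref{duh} gives \eqref{lower}, and hence $F(t)\in\D(B')$. The solution can therefore be continued by steps of fixed length.
\end{proof}

\subsection{Estimates for free transport}

\begin{lemma}\label{transport}
\textup{(1)} Let $d\in\{2,3\}$ and $s>0$. Let $\psi\ge0$, $\tau>0$ and $U'$ be functions on $\T^d$. Then
\begin{align}
\int w^{1-q}\psi(x-sv')\,d\xi&\le C(1+s^{-d})\|\psi\|_1,\label{disp1}\\
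\int_{\R^d}\Big(\psi\tau^{-d/2}e^{-c|v'-U'|^2/\tau}\Big)(x-sv')\,dv'&\le C\int_{\T^d}\psi\,(1+s^{-d}\tau^{-d/2})\,dy.\label{disp2}
\end{align}
For $d=3$, the left side of \eqref{disp1} is also at most $C(1+s^{-3/4})\|\psi\|_4$.

\textup{(2)} Let $\omega=w^{-q-1/2}$, or let $\omega$ be a two-temperature Maxwellian. Then
\begin{equation}\label{av}
\int_0^\infty\|J(S_t(h-\bar h))\|_2^2\,dt\le C_\omega\sum_{k\ne0}\frac1{|k|}\int\frac{|\hat h(k,\xi)|^2}{\omega}\,d\xi .
\end{equation}
If $\|h\|\le B$, the left side is at most $C_B[h]^{2\gamma}$, for some $\gamma=\gamma(q,\delta)>0$.
\end{lemma}
\begin{proof}
(1) Substitute $x-sv'=y+k$, with $y\in[0,1)^d$ and $k\in\mathbb Z^d$. For $\epsilon,\ell>0$ we have
\[
\sup_z\sum_k\ell^{-d}\langle(z+k)/\ell\rangle^{-d-\epsilon}\le C_\epsilon(1+\ell^{-d}).
\]
Since $\int w^{1-q}d\xi''\le C\langle v'\rangle^{-d-\epsilon}$ with $\epsilon=2q-5-\delta$, the choice $\ell=s$ gives \eqref{disp1}. The choice $\ell=s\sqrt{\tau(y)}$ gives \eqref{disp2}. The $L^4$ bound follows from H\"older's inequality and \eqref{disp1} applied to $\psi^4$.

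(2) Fix $k\neq0$ and decompose $v=(v_\parallel,v_\perp)$ along $k$. For $|\chi|\le w$, Plancherel's theorem in $t$ gives
\[
\int_\R\Big|\int e^{-2\pi itk\cdot v}\chi\hat h\,d\xi\Big|^2dt=\frac1{|k|}\int\Big|\int\chi\hat h\,dv_\perp dI\Big|^2dv_\parallel .
\]
Since $\int w^2\omega\,dv_\perp dI\le C_\omega$, the Cauchy--Schwarz inequality and summation in $k$ give \eqref{av}. For $\omega=w^{-q-1/2}$, H\"older's inequality bounds the sum in \eqref{av} by
\[
[h]^{2\gamma}\Big(\iint|h|^2w^{(q+1/2)/(1-\gamma)}dx\,d\xi\Big)^{1-\gamma}.
\]
For small $\gamma$ the last integral is at most $CB^2$, because $q-\frac12>\frac{3+\delta}2$.
\end{proof}

\subsection{The entropy}
The $H$-theorem for \eqref{eq} is due to \cite{ALPP}. We need it in the following form.

\begin{lemma}\label{entropy}
A solution with $F_0\in\D(B)$ satisfies, for $t<t_*$,
\begin{gather}
\int_{\T^3}\rho\,\big(W+|\log\rho|+|\log T_{tr}|+|\log T_I|\big)\,dx\le C_B,\label{ent}\\
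\int_0^{t_*}\!\!\int_{\T^3}\frac A\rho\Big(\int|\M-F|\,d\xi\Big)^2dx\,dt\le C_B.\label{diss}
\end{gather}
\end{lemma}
\begin{proof}
Gaussians minimize the entropy for given moments, so
\begin{equation}\label{gibbs}
\int F\log F\,d\xi\ge\rho\Big(\log\rho-\frac12\log\det\Theta-\frac\delta2\log T_I-c_\delta\Big).
\end{equation}
The entropy $\int\M\log\M\,d\xi$ equals the right side with $(\cT,T_\theta)$ in place of $(\Theta,T_I)$. By \eqref{eig} and the concavity of $\log$ and $\log\det$,
\begin{align*}
\log\det\cT+\delta\log T_\theta&\ge\theta(3+\delta)\log T_\delta+(1-\theta)(\log\det\Theta+\delta\log T_I)\\
&\ge\log\det\Theta+\delta\log T_I .
\end{align*}
Thus $\int\M\log\M\le\int F\log F$. With Pinsker's inequality, this gives
\[
\int(F-\M)\log F\,d\xi\ge\int\M\log\frac\M F\,d\xi\ge\frac1{2\rho}\Big(\int|\M-F|\,d\xi\Big)^2 .
\]
On compact time intervals, the proof of \eqref{lower} gives $|\log F|\le C(w+|\log t|)$. We may therefore integrate the equation for $F\log F$ along characteristics. The initial entropy is at most $C_B$, and $\int\rho W\,dx$ is conserved. Both claims now follow from \eqref{gibbs}, together with $\det\Theta\le T_{tr}^3$, $\log T\le T$ and $\rho\log\rho\ge-1$.
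\end{proof}

\section{Dissipation of the linearized relaxation operator}\label{sec:lin}

We call $(\theta,\mu)$ an \emph{equilibrium pair} if $\mu$ is a two-temperature Maxwellian with $\theta\Delta=0$. Then $\M(\mu)=\mu$. Let $P$ be the derivative of $f\mapsto\M(f)$ at $\mu$. It depends on its argument only through $J$, and its range lies in $V=\operatorname{span}(1,v,v\otimes v,I^{2/\delta})\mu$.

We recall the structure of $P$ found in \cite[Section 2]{Yun}. After a translation in $v$ and dilations in $v$ and $I$, we may assume that $U=0$ and $T_{tr}=T_I=1$. These operations commute with $\M$, the two dilations being independent when $\theta=0$.

In $L^2(\mu^{-1}d\xi)$, the space $V$ is the orthogonal sum of three subspaces: the collision invariants, one mode carrying $\Delta$, and five modes carrying $\Pi$. The map $\M$ preserves $(\rho,U,T_\delta)$, multiplies $\Delta$ by $1-\theta$, and multiplies $\Pi$ by $\nu(1-\theta)$. Hence $P$ equals $1$, $1-\theta$ and $\nu(1-\theta)$ on these subspaces, and it vanishes on $V^\perp$. We use only the consequence that $P$ is symmetric with $0\le1-P\le2$. The kernel of $1-P$, which jumps at $\theta=0$, plays no role.

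\begin{proposition}\label{linear}
Let $(\theta,\mu)$ range over a compact set of equilibrium pairs, and let $a$ range over a compact subset of $(0,\infty)$. There are $C_0,\lambda_0>0$ such that the solution of
\[
\partial_th+v\cdot\nabla_xh=a(Ph-h),\qquad \bar h_0=0,
\]
satisfies $\|h(t)\|\le C_0e^{-\lambda_0t}\|h_0\|$.
\end{proposition}
\begin{proof}
The operator $P$ is bounded for $\|\cdot\|$ and for the norm $|\cdot|_\mu$ of $L^2(\mu^{-1}dx\,d\xi)$. So the flow is defined in both spaces, and it preserves the condition $\bar h=0$.

\emph{Step I: decay in $|\cdot|_\mu$.} Let $|h_0|_\mu<\infty$ and $D=\int_0^\ell|(1-P)h|_\mu^2dt$. Since $0\le1-P\le2$, we have
\[
|h(\ell)|_\mu^2\le|h_0|_\mu^2-aD,\qquad |h(t)-S_th_0|_\mu\le a\sqrt{\ell D}\quad(t\le\ell).
\]
Using $|Pg|_\mu\le C\|J(g)\|_2$ and \eqref{av} with $\omega=\mu$, we get
\[
\ell|h_0|_\mu^2\le2\int_0^\ell|PS_th_0|_\mu^2dt+2\int_0^\ell|(1-P)S_th_0|_\mu^2dt\le C_1|h_0|_\mu^2+C_\ell D,
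\]
where $C_1$ does not depend on $\ell$. For $\ell=2C_1$ this gives $D\ge c|h_0|_\mu^2$. Hence $|h(t)|_\mu\le Ce^{-ct}|h_0|_\mu$.

\emph{Step II: decay in $\|\cdot\|$.} Let $\|h_0\|<\infty$. The function $h-e^{-at}S_th_0$ vanishes initially and solves the same equation with source $ae^{-at}PS_th_0$. This source has zero mean, and its norm $|\cdot|_\mu$ is at most $Ce^{-at}\|h_0\|$. By Step I there is $\lambda_0\le a/2$ such that
\[
\|J(h(t))\|_2\le Ce^{-\lambda_0t}\|h_0\| .
\]
Let $X=\sup_{t\le t_1}e^{\lambda_0t}\|h(t)\|$. We have
\begin{equation}\label{linduh}
h(t)=e^{-at}S_th_0+a\int_0^te^{-as}S_sPh(t-s)\,ds,\qquad|Ph|\le Cw^{-q}|J(h)| .
\end{equation}
By Lemma \ref{transport}(1) and the inequality $\|\psi\|_4^2\le\|\psi\|_2\|\psi\|_\infty$, for $t\le t_1$,
\begin{align*}
\sup_x|J(h(t))|&\le Ce^{-at}\|h_0\|+C\int_0^te^{-as}(1+s^{-3/4})\|J(h(t-s))\|_4\,ds\\
&\le Ce^{-\lambda_0t}\big(\|h_0\|+\sqrt{X\|h_0\|}\big).
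\end{align*}
Inserting this in \eqref{linduh} gives $X\le C\|h_0\|+C\sqrt{X\|h_0\|}$. So $X\le C_0\|h_0\|$, for every $t_1$.
\end{proof}

\section{Stability of homogeneous states and proof of Theorem \ref{weak}}\label{sec:stab}

Write $Q(f)=A(f)(\M(f)-f)$ and
\[
r(f)=\|f-\mu[f]\|+\theta|\Delta(f)| .
\]
When $J(f)$ ranges over a compact subset of $\cO$, we have
\begin{equation}\label{Qr}
|\Pi|\le Cr(f),\qquad\|\M(f)-\mu[f]\|\le C(|\Pi|+\theta|\Delta|),\qquad\|Q(f)\|\le Cr(f).
\end{equation}

\subsection{The homogeneous equation}

\begin{lemma}\label{hom}
Let $f(t,\xi)$ have constant $\rho,U,T_\delta$, and let its moments lie in a compact subset of $\cO$. Put $a=A(f)$ and fix $0<4\lambda\le a\min(1,1-\nu)$. If $\partial_tf=Q(f)+g$ with $\|g(t)\|\le\epsilon e^{-2\lambda t}$, then
\begin{align}
|\Delta(t)-e^{-\theta at}\Delta(0)|&\le C\epsilon\,(e^{-\theta at}+e^{-\lambda t}),\label{Delta}\\
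r(f(t))&\le C\big(r(f(0))+\epsilon\big)e^{-\lambda t}+C\theta\big(|\Delta(0)|+\epsilon\big)e^{-\theta at}.\label{r}
\end{align}
\end{lemma}
\begin{proof}
Taking moments gives
\begin{equation}\label{ode}
\Delta'=-\theta a\Delta+O(\|g\|),\qquad\Pi'=-(1-\nu+\theta\nu)a\,\Pi+O(\|g\|).
\end{equation}
For $k\ge0$ and $k'\ge2\lambda$, the convolution of $e^{-kt}$ and $e^{-k't}$ is at most $C_\lambda(e^{-kt}+e^{-\lambda t})$. To see this, distinguish $k\le3\lambda/2$ from $k>3\lambda/2$. This proves \eqref{Delta}. Also $|\Pi|\le C(r(f(0))+\epsilon)e^{-2\lambda t}$.

Since $\|\partial_t\mu[f]\|\le C|\Delta'|$, we obtain from \eqref{Qr} that
\[
\|(\partial_t+a)(f-\mu[f])\|\le C\big(|\Pi|+\theta|\Delta|+\|g\|\big).
\]
We integrate this and use the convolution bound again, with $k=\theta a$ and $k'=a$. This gives \eqref{r}.
\end{proof}

\subsection{Small perturbations}

\begin{proposition}\label{small}
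For each compact $K\subset\cO$ there are $\eta,C,\lambda>0$, independent of $\theta$, with the following property. If $F_0\ge0$, $J(\bar F_0)\in K$ and $\|F_0-\bar F_0\|+r(\bar F_0)\le\eta$, then \eqref{eq} has a global solution satisfying \eqref{decay}.
\end{proposition}
\begin{proof}
For each point of $K$, take the two-temperature Maxwellians with the same $\rho,U,T_\delta$, and with $\Delta$ between $0$ and its value at that point. Their moments form a compact set $K_1\subset\cO$. Let $K_2\subset\cO$ be a compact convex neighborhood of $K_1$. Let $F$ solve the $K_2$-modified equation, and put $h=F-\bar F$.

For $\eta\ll\eta_1\ll1$, let $[0,t_1)$ be the largest interval on which
\begin{equation}\label{boot}
\|h\|+r(\bar F)+\operatorname{dist}(J(\bar F),K_1)\le\eta_1 .
\end{equation}
On this interval $J(F)\in K_2$, so $F$ solves \eqref{eq} and $A(\bar F)=a$. The function $\bar F$ is Lipschitz in time, and $\|h(t+s)\|\le\|h(t)\|+Cs$. Thus $t_1>0$. Moreover, $t_1=\infty$ will follow once we improve \eqref{boot} by a factor $2$.

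Let $g$ be the mean in $x$ of $Q(F)-Q(\bar F)$. Then $\|g\|\le C\|h\|$ and
\[
\partial_t\bar F=Q(\bar F)+g,\qquad\partial_th+v\cdot\nabla_xh=Q(F)-Q(\bar F)-g .
\]
In particular $\|\partial_t\bar F\|\le C\eta_1$.

Fix $t<t_1$. If $\theta\le\sqrt{\eta_1}$, put $(\theta',\mu)=(0,\mu[\bar F(t)])$. Otherwise $|\Delta(\bar F(t))|\le\sqrt{\eta_1}$, and we put $(\theta',\mu)=(\theta,m[\bar F_0])$. These equilibrium pairs lie in a fixed compact set, and
\[
|\theta-\theta'|+\|\bar F(t)-\mu\|\le C\sqrt{\eta_1}.
\]
Let $P$ be the operator associated with $(\theta',\mu)$. On $[t,t+\ell]\cap[0,t_1)$ we have
\begin{align*}
Q(F)-Q(\bar F)&=A(F)\{\M(F)-\M(\bar F)-h\}+\{A(F)-a\}\{\M(\bar F)-\bar F\}\\
&=a(Ph-h)+O\big((\sqrt{\eta_1}+\ell\eta_1)\|h\|\big).
\end{align*}
Subtracting $g$ removes the mean of the error term. So Proposition \ref{linear} gives
\[
\|h(t+s)\|\le C_0e^{-\lambda_0s}\|h(t)\|+C(\sqrt{\eta_1}+\ell\eta_1)\int_0^s\|h(t+s')\|\,ds' .
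\]
Choose $\ell$ with $C_0e^{-\lambda_0\ell}\le1/4$, and then choose $\eta_1$ small. Then $\|h(t+s)\|\le2C_0\|h(t)\|$ for $s\le\ell$, and $\|h(t+\ell)\|\le\frac12\|h(t)\|$. Hence $\|h(t)\|\le C\eta e^{-2\lambda t}$ on $[0,t_1)$, for a small $\lambda>0$.

Now apply Lemma \ref{hom} to $\bar F$, with $\epsilon=C\eta$. It gives $r(\bar F)\le C\eta$ and $|\Delta(t)-e^{-\theta at}\Delta(0)|\le C\eta$. Hence $\operatorname{dist}(J(\bar F),K_1)\le C\eta$ as well. For small $\eta$ this improves \eqref{boot}. Finally, \eqref{decay} follows from the decay of $h$, from \eqref{Delta} and \eqref{r}, and from $\|\mu[\bar F]-m[\bar F_0]\|\le C|\Delta|$.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}
Let $G$ be the homogeneous solution with datum $\bar F_0\in\D(B)$. By \eqref{ode} with $g=0$, its temperature $T_I$ stays between $T_I(0)$ and $T_\delta$, and
\[
\Theta(t)=(1-y)T_\delta Id+(y-z)T_{tr}(0)Id+z\Theta(0),\qquad y=e^{-\theta at}\ge z=e^{-(1-\nu+\theta\nu)at}.
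\]
So $J(G)$ stays in a compact subset of $\cO$ that depends only on $B$, and $G$ is global. Since $\theta e^{-\theta at}\le C/(1+t)$, we get from \eqref{r} that
\begin{equation}\label{rG}
r(G(t))\le C/(1+t).
\end{equation}

Put $h_0=F_0-\bar F_0$ and
\[
\tilde F(t)=G(t)+e^{-at}S_th_0=e^{-at}S_tF_0+\int_0^tae^{-as}\M(G(t-s))\,ds .
\]
Then $\tilde F\ge0$ and $\|\tilde F\|\le C$. The density of $\tilde F$ is bounded below: use the first term for $t\le1/B$, and the second for $t\ge1/B$. By Lemma \ref{compact}, there is a compact convex $K\subset\cO$, depending only on $B$, which contains a fixed neighborhood of all values of $J(\tilde F)$ and $J(G)$.

Let $F$ solve the $K$-modified equation, and put $u=F-G$. With the modified coefficients,
\[
(\partial_t+v\cdot\nabla_x+a)u=\Sigma:=\{A(F)-a\}\{\M(F)-F\}+a\{\M(F)-\M(G)\}.
\]
Thus
\begin{equation}\label{diff}
u(t)-e^{-at}S_th_0=F(t)-\tilde F(t)=\int_0^te^{-as}S_s\Sigma(t-s)\,ds,\qquad|\Sigma|\le Cw^{-q}|J(u)| .
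\end{equation}
It follows that $\|J(u(t))\|_2\le\|J(S_th_0)\|_2+C\int_0^t\|J(u(s))\|_2\,ds$. For fixed $t_1$, Gronwall's inequality and Lemma \ref{transport}(2) give
\[
\int_0^{t_1}\|J(u)\|_4^8\,dt\le C\int_0^{t_1}\|J(u)\|_2^2\,dt\le C_{t_1}[F_0]^{2\gamma},
\]
where the first inequality uses that $J(u)$ is bounded. Since $s^{-3/4}\in L^{8/7}(0,t_1)$, we deduce from \eqref{diff} and Lemma \ref{transport}(1) that
\[
\sup_{t\le t_1,\,x}|J(F)-J(\tilde F)|\le C_{t_1}[F_0]^{\gamma/4}.
\]
If $[F_0]$ is small, then $J(F)\in K$, so $F$ solves \eqref{eq} on $[0,t_1]$.

Moreover, $|J(u(t))|\le Ce^{-at}+C_{t_1}[F_0]^{\gamma/4}$. By \eqref{diff} again,
\[
\|u(t_1)\|\le C(1+t_1)e^{-at_1}+C_{t_1}[F_0]^{\gamma/4},
\]
with $C$ independent of $t_1$. In view of \eqref{rG}, we can choose $t_1$ large and then $\varepsilon$ small so that $F(t_1)$ satisfies the hypotheses of Proposition \ref{small}. This gives \eqref{decay} for $t\ge t_1$. For $t\le t_1$ it holds after enlarging $C$. Uniqueness is contained in Lemma \ref{local}.\qed

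\section{Estimates on the macroscopic fields}\label{sec:macro}

Throughout this section we assume \eqref{P} and one of (i), (ii), (iii). We let $F$ be the maximal solution with $F_0\in\D(B)$. Constants may depend on $B$, on all parameters, and on the bound in (iii), but not on time. Our goal is the following.

\begin{theorem}\label{apriori}
$J(F)$ stays in a fixed compact subset of $\cO$ on $[0,t_*)\times\T^3$.
\end{theorem}

Put $(d,b)=(2,\beta)$ in case (ii), and $(d,b)=(3,0)$ in the other cases. In case (ii), $F$ is independent of $x_3$ by uniqueness. So the fields are always functions on $\T^d$. Let $\tau=T_\delta$ if $\theta>0$, and $\tau=T_{tr}$ if $\theta=0$. By \eqref{P} and \eqref{eig},
\begin{equation}\label{tau}
c\tau Id\le\cT\le C\tau Id,\qquad T_{tr}\le C\tau,\qquad\tau+T_\theta\le CW,\qquad A\le C(\rho\tau)^b .
\end{equation}

\subsection{Lower bounds}

\begin{lemma}\label{pressure}
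We have $\rho\ge c$, $\rho\Theta\ge c\,Id$ and $\rho T_I\ge c$. In particular, $\rho\tau\ge c$.
\end{lemma}
\begin{proof}
Fix $(t,x)$ and let $Y(v)=\int_0^{\min(t,1/B)}A(t-s,x-sv)\,ds$. By \eqref{tau}, H\"older's inequality, \eqref{disp1} and the conservation of energy,
\[
\int w^{-q}Y\,d\xi\le C\int_0^1s^{-db}ds\le C .
\]
We claim that $F(t,x,\cdot)\ge e^{-Y}f$ for some $f\ge0$ with $\|f\|\le C$ and $\int f\,d\xi\ge c$. For $t\le1/B$, we take $f=F_0(x-tv,\xi)$.

For $t>1/B$, let $\Omega(t')$ be the set of $y$ at which $\rho,T_{tr},T_I\in[1/L,L]$ and $W\le L$ at time $t'$. By \eqref{ent}, its complement carries mass at most $C/\log L$. The total mass is at least $1/B$. So we can fix $L$ such that $|\Omega(t')|\ge1/(2BL)$ for all $t'$. On $\Omega(t')$ we have $A\M\ge c$ for $\xi\in\Xi=[0,2B]^3\times[0,1]$. By \eqref{duh}, we may take
\[
f(\xi)=c\,\mathbf 1_\Xi(\xi)\int_{1/(2B)}^{1/B}\mathbf 1_{\Omega(t-s)}(x-sv)\,ds .
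\]
For each such $s$, the points $x-sv$ with $v\in[0,2B]^3$ cover the torus. So $\int f\,d\xi\ge c$, and the claim follows.

Since $\int Yf\,d\xi\le C$, Jensen's inequality gives $\int e^{-Y}f\,d\xi\ge c$. We conclude by applying Lemma \ref{compact} to $e^{-Y}f$.
\end{proof}

\subsection{Splitting of Duhamel's formula}
For $j\ge0$ and $f=f(\xi)\ge0$, put
\[
\varphi_j=\rho W^j\tau^{-d/2},\qquad N_j(f)=\sup_{v'}\int w^jf\,d\xi'' .
\]

\begin{lemma}\label{PPlem}
At each $(t,x)$ the following hold, for any $f$ with $0\le f\le F(t,x,\cdot)$.
\begin{enumerate}
\item $\int w^j\M\,d\xi''\le C\varphi_je^{-c|v'-U'|^2/\tau}$ for $j\ge0$.
\item If $\int f\,d\xi\ge\rho/2$, then $\varphi_0\le CN_0(f)$.
\item If $j>1+d/2$ and $\int wf\,d\xi\ge\rho W/2$, then $\varphi_j\le CN_j(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This follows from \eqref{tau} and $w\le CW(1+|v-U|^2/\tau+I^{2/\delta}/T_\theta)$.

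(2) Put $\chi=1+|v'-U'|^2/\tau$, so that $\int\chi F\,d\xi\le C_1\rho$. The set $\{\chi>4C_1\}$ carries $F$-mass at most $\rho/4$. Hence $\rho/4\le\int_{\chi\le4C_1}f\,d\xi\le CN_0(f)\tau^{d/2}$.

(3) By H\"older's inequality,
\[
\int wf\,d\xi\le\Big(\int w^jf\chi^{1-j}d\xi\Big)^{1/j}\Big(\int\chi F\,d\xi\Big)^{1-1/j}\le C\big(N_j(f)\tau^{d/2}\big)^{1/j}\rho^{1-1/j},
\]
since $j-1>d/2$. Now take the $j$th power.
\end{proof}

Fix $t_1<t_*$ and $0\le j<q-(3-d+\delta)/2$, so that $N_j(w^{-q})<\infty$. Set
\[
\Phi_j=1+\sup_{[0,t_1]\times\T^d}\varphi_j<\infty,\qquad a_*=\inf_{[0,t_1]\times\T^d}A>0 .
\]
Let $0<\sigma<1$ and $L\ge3$, and let $\zeta(s)\ge0$ satisfy $\int_0^\infty\zeta\,ds\le C$. For $t\le t_1$, define
\[
\Gamma_s=\{y\in\T^d:\ \varphi_j(t-s,y)>L,\ \ A(t-s,y)>\sigma\zeta(s)\}.
\]
Write $F(t,x,\cdot)=f_1+f_2$, where $f_2$ is the part of the integral in \eqref{duh} in which $x-sv'\in\Gamma_s$. This condition, and the factor $E(s)$, depend on $\xi$ only through $v'$.

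We estimate $f_1$ by Lemma \ref{PPlem}(1). Where $\varphi_j\le L$ we use \eqref{one}, and where $A\le\sigma\zeta$ we use $E\le1$. This gives
\begin{equation}\label{f1}
N_j(f_1)\le C(L+\sigma\Phi_j).
\end{equation}
For $f_2$, Lemma \ref{PPlem}(1) and \eqref{disp2} give, for $i=0,1$,
\begin{equation}\label{f2}
\int w^if_2\,d\xi\le C\int_0^te^{-a_*s}\int_{\Gamma_s}\rho W^i\big(A+As^{-d}\tau^{-d/2}\big)(t-s,y)\,dy\,ds .
\end{equation}

Except at one place, we take
\begin{equation}\label{zeta}
\zeta(s)=s^{\kappa-1}\mathbf 1_{s\le1},\qquad\kappa=\min(1/2,1-4b)>0 .
\end{equation}
For $s\le1$ we then have $s^{-1}\le(A/\sigma)^{1/(1-\kappa)}$ on $\Gamma_s$, and we write $s^{-d}=s^{\kappa-1}s^{-(d-1+\kappa)}$. Provided $A\ge c$, it follows that for all $s>0$,
\begin{equation}\label{active}
As^{-d}\le C_\sigma(1+s^{\kappa-1})A^{d/(1-\kappa)}\quad\text{on }\Gamma_s .
\end{equation}
Note also that $b/(1-\kappa)\le1/4$.

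\subsection{The height of the local Maxwellian}

\begin{proposition}\label{height}
We have $\varphi_0\le C$.
\end{proposition}
\begin{proof}
Take $j=0$. Since $\rho\tau\ge c$,
\begin{equation}\label{cold}
\varphi_0\le C\rho^{(d+2)/2},\qquad\tau\ge\tau_*:=c\,\Phi_0^{-2/(d+2)},
\end{equation}
and we may assume $\tau_*\le1$. By \eqref{ent} and $\tau\ge cT_{tr}$,
\begin{equation}\label{mass}
\int_{\{\varphi_0>L\}}\rho\,dy\le\frac C{\log L}.
\end{equation}
We claim that, for a suitable $\zeta$ and some $\vartheta>0$,
\begin{equation}\label{claim}
\int f_2\,d\xi\le C_\sigma\,\tau_*^{-1}(\log L)^{-\vartheta}.
\end{equation}

\emph{Case} (i). Since $\rho\ge c$ and $1/6\le\beta\le1$, we have
\[
c\tau_*\le A\le C\min(1,\tau)^{1/6}.
\]
Thus $a_*\ge c\tau_*$, and the first term in \eqref{f2} contributes at most $C\tau_*^{-1}/\log L$.

For the second term, let $s_*=\tau_*^{-1/6}$. Instead of \eqref{zeta}, take $\zeta(s)=(s_*s)^{-1/2}\mathbf 1_{s\le s_*}$, which has integral $2$. Since $A^9\le C\tau^{3/2}$, on $\Gamma_s$ we have
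\[
A\tau^{-3/2}\le CA^{-8}\le C\sigma^{-8}(s_*s)^4\qquad(s\le s_*).
\]
For all $s$, we also have $A\tau^{-3/2}\le C\tau_*^{-4/3}=Cs_*^8$. By \eqref{mass}, the second term contributes at most
\[
\frac C{\log L}\Big(\sigma^{-8}s_*^4\int_0^{s_*}s\,ds+s_*^8\int_{s_*}^\infty s^{-3}ds\Big)\le\frac{C_\sigma s_*^6}{\log L}=\frac{C_\sigma\tau_*^{-1}}{\log L}.
\]

\emph{Case} (ii). Here $A\ge c$, $\tau_*^{-1}=C\Phi_0^{1/2}$ and $c\le\rho\tau\le\Phi_0\tau^2$. Hence
\[
A\le C(\Phi_0\tau^2)^{1/4}\le C\Phi_0^{1/2}\tau^{1/2},\qquad A^{2/(1-\kappa)}\le C(\Phi_0\tau^2)^{1/2}=C\Phi_0^{1/2}\tau .
\]
By \eqref{active}, the inner integral in \eqref{f2} is at most
\[
C_\sigma(1+s^{\kappa-1})\,\Phi_0^{1/2}\int_{\{\varphi_0>L\}}\rho\,(1+\tau^{1/2})\,dy .
\]
By \eqref{mass}, the Cauchy--Schwarz inequality and the conservation of energy, the last integral is at most $C(\log L)^{-1/2}$. Since $a_*\ge c$, this gives \eqref{claim}.

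\emph{Case} (iii). Here $A$ is constant, and $1+\tau^{-3/2}\le C\tau_*^{-1}\rho^{1/2}$. By \eqref{active}, the inner integral in \eqref{f2} is at most
\[
C_\sigma(1+s^{\kappa-1})\,\tau_*^{-1}\int_{\{\varphi_0>L\}}\rho^{3/2}dy .
\]
Interpolation between \eqref{mass} and the $L^p$ bound gives \eqref{claim}.

We can now conclude. If $\int f_1\,d\xi\ge\rho/2$, then $\varphi_0\le C(L+\sigma\Phi_0)$, by Lemma \ref{PPlem}(2) and \eqref{f1}. Otherwise $\rho\le2\int f_2\,d\xi$, and then \eqref{cold} and \eqref{claim} give $\varphi_0\le C_\sigma\Phi_0(\log L)^{-\vartheta}$. Therefore
\[
\Phi_0\le CL+\big\{C\sigma+C_\sigma(\log L)^{-\vartheta}\big\}\Phi_0 .
\]
We choose $\sigma$ small and then $L$ large. The resulting bound does not depend on $t_1$.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}
By Proposition \ref{height} and \eqref{cold}, we have $\tau\ge c$ and $\rho\le C\tau^{d/2}$. In all cases it follows that $c\le A\le C\tau^{2b}$. Since $q>(5+\delta)/2$, we can fix $j$ with
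\[
1+\frac d2<j<q-\frac{3-d+\delta}2 .
\]
We use the splitting for this $j$, with $L=3$ and with $\zeta$ from \eqref{zeta}.

Since $A^{d/(1-\kappa)}\le C\tau^{d/2}$, we get from \eqref{active} that
\[
A+As^{-d}\tau^{-d/2}\le C_\sigma(1+s^{\kappa-1})\,\tau^{2b}\quad\text{on }\Gamma_s .
\]
Also $\tau^{j-d/2}\le C\varphi_j$, because $\rho\ge c$ and $W\ge c\tau$. So \eqref{f2} and the conservation of $\int\rho W\,dy$ give
\[
\int wf_2\,d\xi\le C_\sigma\Phi_j^{2b/(j-d/2)} .
\]
If $\int wf_1\,d\xi\ge\rho W/2$, we apply Lemma \ref{PPlem}(3) and \eqref{f1}. Otherwise $\rho W\le2\int wf_2\,d\xi$, and we use $\varphi_j\le C(\rho W)^j$. Together these give
\[
\Phi_j\le C+C\sigma\Phi_j+C_\sigma\Phi_j^{2bj/(j-d/2)} .
\]
The last exponent is less than $1$, since either $b=0$, or $d=2$, $b<1/4$ and $j>2$. Taking $\sigma$ small, we obtain $\Phi_j\le C$.

Finally, $\rho W\le\rho W^{j-d/2}\le C\varphi_j\le C$. So $J(F)$ is bounded, and Lemma \ref{pressure} keeps it away from the boundary of $\cO$.\qed

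\section{Proof of Theorems \ref{large} and \ref{crit}}\label{sec:proof}

Assume (i), (ii) or (iii). By Theorem \ref{apriori} and Lemma \ref{local}, the solution is global, its moments stay in a compact convex $K\subset\cO$, and $F(t)\in\D(B')$ for $t\ge1$. By Theorem \ref{weak} applied with $B'$, it suffices to find a controlled time $t_1\ge1$ at which $[F(t_1)]$ is small.

By \eqref{diss}, we have $\int_0^\infty\|\M-F\|^2_{L^1_{x,\xi}}dt\le C$. Let $n$ be a large integer. Among $n^3$ consecutive intervals of length $n$ starting at time $1$, there is one, say $[t_0,t_0+n]$, on which the integral of $\|\M-F\|^2_{L^1_{x,\xi}}$ is at most $Cn^{-3}$. Then
\begin{equation}\label{quiet}
\int_{t_0}^{t_0+n}\|\M-F\|_{L^1_{x,\xi}}dt\le\frac Cn,\qquad\sup_{0\le s\le n}\|F(t_0+s)-S_sF(t_0)\|_{L^1_{x,\xi}}\le\frac Cn .
\end{equation}

If $\|g\|\le C$, H\"older's inequality gives $\|J(g)\|_1\le C\|g\|_{L^1_{x,\xi}}^{\gamma'}$ for some $0<\gamma'\le1/2$. Combining this with \eqref{quiet}, and with Lemma \ref{transport}(2) applied to $F(t_0)$, we get
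\[
\frac1n\int_{t_0}^{t_0+n}\Big(\|J(F(t))-J(\bar F(t_0))\|_1+\|\M(F(t))-F(t)\|_{L^1_{x,\xi}}\Big)dt\le Cn^{-\gamma'}.
\]
Choose $t_1\in[t_0,t_0+n]$ at which the integrand is at most $Cn^{-\gamma'}$. The map $\M$ is Lipschitz on $K$, and $\M(\bar F(t_0))$ does not depend on $x$. Therefore
\[
[F(t_1)]^2\le\|F(t_1)-\M(\bar F(t_0))\|^2_{L^2_{x,\xi}}\le C\|F(t_1)-\M(\bar F(t_0))\|_{L^1_{x,\xi}}\le Cn^{-\gamma'} .
\]
We fix $n$ so large that Theorem \ref{weak} applies to $F(t_1)$. Since $t_1\le1+n^4$ and $\|F\|\le C$, we obtain \eqref{decay} for all $t\ge0$. This proves Theorem \ref{large} and case (iii) of Theorem \ref{crit}.

In case (iv), $F$ also solves the equation with a cutoff $R\ge1+\sup(\rho+T_\delta)$. By uniqueness, it coincides on $[0,t_*)$ with the solution given by Theorem \ref{large}(i), whose moments stay in a compact subset of $\cO$. Lemma \ref{local} then gives $t_*=\infty$, and \eqref{decay} follows.\qed

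\end{document}
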